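\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cm}{\overline{C}}
\newcommand{\al}{\underline{a}}
\newcommand{\au}{\overline{a}}
\newcommand{\ang}{\nabla_{\mathrm{ang}}}
\newcommand{\LEo}[1]{\|#1\|_{LE^1}}
\newcommand{\LEs}[1]{\|#1\|_{LE^*}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
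\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title[Sharp conditions for local energy decay]{Sharp Conditions for Integrated Local Energy Decay with Time-Dependent Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study damped waves on asymptotically flat space-times that are stationary or vary slowly in time. Integrated local energy decay follows from a time-dependent geometric control condition when the damping $a$ is the sum of a merely measurable short-range term and a long-range term of the critical size $|x|^{-1}$. The control condition is also necessary when $a$ is equicontinuous in $x$. We require the dyadic sizes of $|x|a$ to lie in $\ell^1$ for rough damping, in $\ell^2$ for time-dependent symbols, and in $\ell^\infty$ for stationary symbols. All three conditions are optimal, already on Minkowski space, and the slow variation of the metric cannot be dropped. This improves theorems of Kleinhenz--McNulty and Arsenault--Tohaneanu.
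\end{abstract}
\maketitle

\section{Introduction}

Consider a Lorentzian metric $g$ on $\R_t\times\R^3_x$, a function $a(t,x)\geq0$, and the damped wave operator
\[
P=\Box_g+a\p_t,\qquad \Box_g=-\p_\alpha g^{\alpha\beta}\p_\beta ,
\]
with Cauchy data $u[0]=(u(0),\p_tu(0))\in\dot H^1\times L^2$. For stationary asymptotically flat $g$, Kleinhenz and McNulty \cite{KM25} showed that a time-dependent geometric control condition implies integrated local energy decay. Their damping is smooth, and $\jx^{1+|\alpha|}\p^\alpha a$ is dyadically summable for every $\alpha$. The purpose of this paper is to find out how much of this is needed.

Write $\p=(\p_t,\nabla)$, $r=|x|$, $\jx=(1+r^2)^{1/2}$, $B_R=\{r<R\}$, and $A_j=\{2^j\leq\jx<2^{j+1}\}$ for $j\geq0$. The Minkowski metric is $m=\mathrm{diag}(-1,1,1,1)$. We work with the following metrics.

\begin{definition}\label{d:metric}
Fix $M_0\geq1$ and $(c_j)\in\ell^1$. The class $\G$ consists of the $C^{1,1}$ metrics with $g^{00}\leq-1/M_0$, $g^{ij}\xi_i\xi_j\geq|\xi|^2/M_0$, and
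\[
\jx^{|\gamma|}|\p^\gamma(g^{\alpha\beta}-m^{\alpha\beta})|\leq c_j\quad\text{on }\R\times A_j,\qquad|\gamma|\leq2 .
\]
We call $g$ stationary if $\p_tg=0$, and $\e$-slowly varying if $|\p_tg^{\alpha\beta}|\leq\e$ everywhere.
\end{definition}

The first two inequalities say that time slices are uniformly space-like and that $\p_t$ is uniformly time-like. Next we recall the estimate in question.

\begin{definition}
For functions on $[0,T]\times\R^3$ set
\begin{gather*}
\|u\|_{LE}=\sup_j\|\jx^{-1/2}u\|_{L^2([0,T]\times A_j)},\qquad
\LEs{f}=\sum_j\|\jx^{1/2}f\|_{L^2([0,T]\times A_j)},\\
\LEo{u}=\|\p u\|_{LE}+\|\jx^{-1}u\|_{LE}.
\end{gather*}
Local energy decay holds with constant $C$ if, for every $T>0$ and every $u$ with $(u,\p_tu)\in C([0,T];\dot H^1\times L^2)$,
\begin{equation}\label{eq:iled}
\LEo{u}+\|\p u\|_{L^\infty_tL^2_x}\leq C\left(\|\p u(0)\|_{L^2}+\|Pu\|_{LE^*+L^1_tL^2_x}\right).
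\end{equation}
\end{definition}

The damping has a short-range part with no regularity, and a long-range part.

\begin{definition}\label{d:damping}
Fix $M\geq1$ and $(d_j)\in\ell^2$. A Borel function $a$ on $\R^4$ is admissible if $a=a_{\mathrm{sr}}+b$, where $a_{\mathrm{sr}},b\geq0$ satisfy the following.
\begin{enumerate}
\item[(D1)] $\sum_j2^j\|a_{\mathrm{sr}}\|_{L^\infty(\R\times A_j)}\leq M$.
\item[(D2)] There is a Lipschitz $\omega\geq0$ with $\omega^2\leq b\leq M\omega^2$ and $\jx^{1/2}\omega+\jx^{3/2}|\p\omega|\leq M$.
\item[(D3)] $|b(t,x)-b(s,x)|\leq d_j2^{-j}\min(1,2^{-j}|t-s|)$ for all $t,s\in\R$ and $x\in A_j$.
\end{enumerate}
\end{definition}

Finally we formulate geometric control. A \emph{ray} is a null geodesic, written as a graph $t\mapsto x(t)$. It is \emph{trapped} if $x(\R)$ is bounded. In \eqref{eq:convex} below we fix $R_0\geq1$, depending only on $\G$, such that $|x(t)|^2$ is uniformly convex along rays outside $B_{R_0}$. A ray is \emph{confined} on an interval $I$ if $|x(t)|\leq R_0$ for $t\in I$. The operator $P$ does not see the values of $a$ on a single curve, so we use
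\[
\al_\delta(t,x)=\essinf_{|y-x|<\delta}a(t,y),\qquad\au_\delta(t,x)=\esssup_{|y-x|<\delta}a(t,y).
\]
There is no regularization in $t$ here.

\begin{definition}\label{d:tgcc}
The time-dependent geometric control condition (TGCC) holds with constants $\delta\in(0,1]$ and $T_0,\Cm>0$ if
\[
\int_I\al_\delta(t,x(t))\,dt\geq\Cm
\]
whenever $I\subset[0,\infty)$ is an interval of length $T_0$ and $x(\cdot)$ is a ray confined on $I$.
\end{definition}

The main result is the following.

\begin{theorem}\label{thm:iled}
Given $\G$, $M$, $(d_j)$, $\delta$, $T_0$ and $\Cm$, there exist $\e,C>0$ with the following property. If $g\in\G$ is smooth and $\e$-slowly varying, $a$ is admissible, and the TGCC holds with constants $\delta,T_0,\Cm$, then local energy decay holds with constant $C$.
\end{theorem}

There is a converse, and in the stationary case the two combine into a characterization by trapped rays.

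\begin{theorem}\label{thm:converse}
Given $\G$, $M$ and $C_0$, there exist $T_0,\e>0$ with the following property. Let $g\in\G$ be smooth and $\e$-slowly varying, let $a$ be admissible, and suppose local energy decay holds with constant $C_0$. Then $\int_I\au_\delta(t,x(t))\,dt\geq1$ for every $\delta\in(0,1]$, every interval $I\subset[0,\infty)$ of length $T_0$, and every ray confined on $I$.
\end{theorem}

\begin{corollary}\label{c:iff}
Let $g\in\G$ be smooth and stationary, and let $a$ be admissible. Suppose that the family $\{a(t,\cdot)\}_{t\geq0}$ is equicontinuous at each point lying on a trapped ray. Then local energy decay holds if and only if there are $T_1,\Cm_1>0$ such that
\[
\int_{t_0}^{t_0+T_1}a(t,x(t))\,dt\geq\Cm_1\qquad\text{for all }t_0\geq0\text{ and all trapped rays}.
\]
\end{corollary}

One might expect Theorem \ref{thm:iled} to hold for every $0\leq a\lesssim\jx^{-1}$. This is false. Non-negative damping can destroy local energy decay even on Minkowski space, where the TGCC is vacuous.

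\begin{theorem}\label{thm:sharp}
Let $(e_j)$ be a bounded non-negative sequence. In (1)--(3), let $g=m$.
\begin{enumerate}
\item If $(e_j)\notin\ell^1$, then local energy decay fails for some smooth, radial, stationary $a$ with $0\leq a\leq e_j2^{-j}$ on $A_j$.
\item If $(e_j)\notin\ell^2$, then local energy decay fails for some smooth $a\geq0$ with $|\p^\alpha a|\leq C_\alpha e_j2^{-j(1+|\alpha|)}$ on $\R\times A_j$ for all $\alpha$.
\item Local energy decay fails for every bounded $a\geq0$ with $\sup_j2^j\essinf_{\R_+\times A_j}a=\infty$.
\item There are a smooth time-periodic metric, which lies in some class $\G$ and equals $m$ for $r\geq2$, and a damping $0\leq a\in C_c^\infty(\R^3)$, such that the TGCC holds and local energy decay fails.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The case $b=0$ of Corollary \ref{c:iff} contains \cite[Theorem 1.5]{KM25}. Indeed, \cite[Proposition 2.10]{KM25} restates the control condition of that paper with $t$ as the parameter. Theorem \ref{thm:iled} also contains the local energy decay theorem of Arsenault and Tohaneanu \cite[Theorem 2.4(ii)]{AT26}, in which $g$ is slowly varying and $a\in C_c^\infty(\R^3)$. They ask whether slow variation can be omitted. Theorem \ref{thm:sharp}(4) shows that it cannot.
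\item If $b\geq0$ and $|\p^\alpha b|\lesssim\jx^{-1-|\alpha|}$ for $|\alpha|\leq2$, then Glaeser's inequality gives $|\p b|^2\lesssim\jx^{-3}b$, so (D2) holds with $\omega=b^{1/2}$. Thus, among dampings of size $O(e_j2^{-j})$ on $A_j$, the TGCC implies local energy decay
\begin{itemize}
\item for all measurable dampings exactly when $(e_j)\in\ell^1$,
\item for all time-dependent symbols exactly when $(e_j)\in\ell^2$,
\item for all stationary symbols exactly when $(e_j)\in\ell^\infty$.
\end{itemize}
For example, $\mu\jx^{-1}$ is admissible for every $\mu>0$.
\item If $a$ is discontinuous in $x$ on the trapped set, a gap remains between the sufficient condition on $\al_\delta$ and the necessary condition on $\au_\delta$. We do not close it. Even on tori the answer depends on finer information; see \cite{BG20,NWX25}.
\end{enumerate}
\end{remark}

\subsection{Additional Preliminaries}
Implicit constants may depend on $\G$, $M$, $(d_j)$ and the TGCC constants, but not on $T$, $u$, or the particular $g$ and $a$. A \emph{test function} is a real, smooth, compactly supported function on $[0,T]\times\R^3$. It need not vanish at $t=0$ or $t=T$. We write $\|\cdot\|$ for the norm of $L^2([0,T]\times\R^3)$ and $\|\cdot\|_R$ for that of $L^2([0,T]\times B_R)$. Set
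\[
\M_\rho(u)^2=\rho^{-1}\|\p u\|_\rho^2+\rho^{-3}\|u\|_\rho^2,\qquad
\D=\|\p u\|_{L^\infty_tL^2_x}+\|a^{1/2}\p_tu\|+\LEs{Pu}.
\]
Then $\LEo{u}\simeq\sup_{\rho\geq1}\M_\rho(u)$. The bound $a\lesssim\jx^{-1}$ and Hardy's inequality give
\begin{equation}\label{eq:easy}
\|\jx^{1/2}\Box_gu\|+\|r^{-1}u\|_{L^\infty_tL^2_x}\lesssim\D .
\end{equation}
The class $\G$ is compact in $C^1_{\mathrm{loc}}$. It is preserved by time translation and by freezing time, $g\mapsto g(t_0,\cdot)$.

\subsection{Cutoff Notation}
Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_{<R}=\chi(r/R)$, $\chi_{>R}=1-\chi_{<R}$, and $\vartheta(t)=1-\chi(4t)$.

\subsection{Literature Review}
Estimates like \eqref{eq:iled} originate with Morawetz \cite{Mor68}. In the present class of metrics, small perturbations of $m$ are treated in \cite{MT12} and non-trapping metrics in \cite{MST20}. Without damping, trapping rules the estimate out \cite{Ral69,Sbi15}.

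Geometric control was introduced for compact domains in \cite{RT74,BLR92}; see also \cite{Leb96}. Time-dependent versions appear in \cite{LRLTT17,Kle25}, and intermittent damping is studied in \cite{HMV05,HST12}. Damping was used to restore local energy decay under trapping in \cite{AK02,BR14}, and on stationary space-times by Kofroth \cite{Kof23a,Kof23b}. The closest results to ours are \cite{KM25,AT26}. In all of these works on local energy decay the damping is short-range. For the flat metric and stationary damping comparable to $\jx^{-1}$, decay of the total energy is studied in \cite{ITY13}.

\subsection{Outline of the Proof}
As in \cite[Section 6]{KM25}, we let the energy identity control $a^{1/2}\p_tu$ and regard the damping as a source term. This reduces Theorem \ref{thm:iled} to the bound $\LEo{u}\lesssim\D$, which has three ingredients.

\subsubsection{Large Scales}
A Morawetz multiplier shows that $\M_\rho(u)$ is a small fraction of $\LEo{u}$ for large $\rho$, up to a multiple of $\D$. The difficulty is that $b\p_tu$ is not controlled in $LE^*$. We recover square summability over the $A_j$ by splitting off the low time frequencies of the spherical mean of $u$, and estimating that mean by integrating outward in $r$.

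\subsubsection{High Frequencies}
We first convert control of $\p_tu$ on a measurable set of times into control of $\nabla u$ on a whole interval. This replaces $a$, on each time window, by one of finitely many continuous functions. A defect measure argument, in the tradition of \cite{Leb96}, then gives uniform constants.

\subsubsection{The Lower Order Term}
The remaining $L^2$ error is removed by freezing time and using the absence of real resonances for $\Box_g$.

\subsubsection{Structure of the Paper}
Section \ref{s:rays} collects facts about rays, and Section \ref{s:reduce} makes the reduction. Sections \ref{s:large}, \ref{s:prop} and \ref{s:led} carry out the three steps above. Section \ref{s:nec} proves Theorem \ref{thm:converse}, Corollary \ref{c:iff} and Theorem \ref{thm:sharp}. The results we quote are stated in Appendix \ref{s:app}.

\section{Hamiltonian Dynamics}\label{s:rays}

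The principal symbol of $P$ factors as
\[
p=g^{00}\tau^2+2g^{0j}\tau\xi_j+g^{ij}\xi_i\xi_j=g^{00}(\tau-\lambda^+)(\tau-\lambda^-),
\]
where $\lambda^\pm(t,x,\xi)$ is homogeneous of degree one in $\xi$ and $\pm\lambda^\pm\simeq|\xi|$. In particular
\begin{equation}\label{eq:char}
|\tau|\simeq|\xi|\simeq|\p_\tau p|\qquad\text{on }\{p=0\}.
\end{equation}
Rays are the $x$ components of solutions of $\dot x=-\nabla_\xi\lambda^\pm$, $\dot\xi=\nabla_x\lambda^\pm$. They exist for all $t$, and $|\dot x|\leq v_0$ for some $v_0\geq1$ depending on $\G$. As $|x|\to\infty$ we have $|\dot x|\to1$ and $|x||\ddot x|\lesssim|x||\p g|\to0$, uniformly over $\G$. So we may fix $R_0\geq1$ such that
\begin{equation}\label{eq:convex}
\frac{d^2}{dt^2}|x(t)|^2\geq1\qquad\text{whenever }|x(t)|\geq R_0 .
\end{equation}

\begin{lemma}\label{l:rays}
For each ray, $\{t:|x(t)|\leq R_0\}$ is an interval, possibly empty, and $\{t:R_0<|x(t)|\leq R\}$ has measure at most $6R$. Trapped rays are confined on $\R$.
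\end{lemma}
\begin{proof}
By \eqref{eq:convex}, $|x|^2$ has no local maximum where $|x|>R_0$. This gives the first claim. The complement of that interval has at most two components. In each of them $\{|x|\leq R\}$ is an interval, and its length $l$ satisfies $l^2/4\leq2R^2$ by \eqref{eq:convex}. Each component is unbounded, so a trapped ray has none.
\end{proof}

For stationary metrics it suffices to check the TGCC on trapped rays; compare \cite[Section 2]{KM25}.

\begin{lemma}\label{l:trapped}
Let $g\in\G$ be stationary. Suppose $\int_I\al_{2\delta}(t,x(t))\,dt\geq\Cm$ for all trapped rays and all intervals $I\subset[0,\infty)$ of length $T_1$. Then the TGCC holds with $\delta$, $\Cm$ and some $T_0$.
\end{lemma}
\begin{proof}
There is $n\geq T_1$ such that every ray confined on $[-n,n]$ stays within $\delta$ of a trapped ray on $[0,T_1]$. Otherwise, take a counterexample for each $n$ and normalize $|\xi(0)|=1$. A subsequence converges locally uniformly to a trapped ray, which is a contradiction. Time translates of rays are rays, and $\al_\delta(t,x)\geq\al_{2\delta}(t,x')$ if $|x-x'|\leq\delta$. Hence $T_0=2n$ works.
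\end{proof}

\section{Case Reduction}\label{s:reduce}

The energy $E(t)=\frac12\int(-g^{00}(\p_tu)^2+g^{ij}\p_iu\p_ju)\,dx$ is comparable to $\|\p u(t)\|_{L^2}^2$, and
\begin{equation}\label{eq:energy}
E'(t)=\int\Big(\Box_gu\,\p_tu+\tfrac12(\p_tg^{\alpha\beta})\p_\alpha u\p_\beta u\Big)dx .
\end{equation}

\begin{proposition}\label{p:reduce}
To prove Theorem \ref{thm:iled}, it suffices to show that, for some $\e>0$, all $g$ and $a$ as in that theorem satisfy
\begin{equation}\label{eq:goal}
\LEo{u}\lesssim\D\qquad\text{for all }T>0\text{ and all test functions }u.
\end{equation}
\end{proposition}
\begin{proof}
Insert $\Box_gu=Pu-a\p_tu$ in \eqref{eq:energy} and integrate. This gives
\[
\D^2\lesssim\|\p u(0)\|_{L^2}^2+\LEs{Pu}^2+\LEs{Pu}\LEo{u}+\sum_j\min(c_j,2^j\e)\,\LEo{u}^2 .
\]
The sum tends to $0$ with $\e$. After decreasing $\e$, \eqref{eq:goal} therefore yields
\[
\LEo{u}+\|\p u\|_{L^\infty_tL^2_x}\lesssim\|\p u(0)\|_{L^2}+\LEs{Pu}.
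\]

For fixed $T$, multiplication by $a$ maps $L^\infty_tL^2_x$ boundedly into $LE^*$. So this estimate extends to all finite energy $u$ with $Pu\in LE^*$, by approximating $u[0]$ and $\Box_gu\in LE^*$ with smooth compactly supported functions. The hypotheses are invariant under forward time translation, so the estimate holds from any initial time $s\geq0$ with the same constant. Duhamel's formula and Minkowski's inequality then handle sources in $L^1_tL^2_x$.
\end{proof}

\section{Large Scale Estimate}\label{s:large}

This section proves the following estimate. It uses neither the TGCC nor slow variation.

\begin{proposition}\label{p:large}
For every $\eta>0$ there are $\rho_\eta,C_\eta$ such that, for smooth $g\in\G$, admissible $a$, and test functions $u$,
\[
\M_\rho(u)^2\leq\eta\LEo{u}^2+C_\eta\D^2,\qquad\rho\geq\rho_\eta .
\]
\end{proposition}

We use the multiplier of \cite{Ste05,MS06},
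\[
X_\rho u=q\,(x\cdot\nabla u+u),\qquad q=(r+\rho)^{-1},\qquad\rho\geq1 .
\]
It satisfies $\|X_\rho u\|_{LE}\lesssim\LEo{u}$. Let $\ang$ be the part of $\nabla$ tangent to the spheres $\{r=\mathrm{const}\}$, and set
\[
\sigma(\rho)=\sum_jc_j\min(1,2^j/\rho),\qquad\N=\LEo{u}+\|\jx^{-1/2}\ang u\|+\D .
\]
Note that $\sigma(\rho)\to0$ as $\rho\to\infty$. The proposition rests on two lemmas.

\begin{lemma}\label{l:morawetz}
For $g\in\G$, $\rho\geq1$, and real, compactly supported $u\in C^2([0,T];H^2)$,
\[
\M_\rho(u)^2+\|q^{1/2}\ang u\|^2\lesssim\|\p u\|^2_{L^\infty_tL^2_x}+\sigma(\rho)\LEo{u}^2+\Big|\iint\Box_gu\,X_\rho u\Big| .
\]
\end{lemma}

\begin{lemma}\label{l:longrange}
Suppose that $a=b$ satisfies (D2) and (D3) and vanishes for $r\leq2$. If $\dd=\|(d_j)\|_{\ell^2}$ is small enough, then for smooth $g\in\G$, test functions $u$, and $\rho\geq1$,
\[
\Big|\iint b\,\p_tu\,X_\rho u\Big|\lesssim\D\N+\dd\N^2 .
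\]
The smallness threshold and the implicit constant depend only on $\G$ and the constant in (D2).
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:large}]
For $R_1\geq2$ put $b'=\chi_{>R_1}^2b$. It satisfies (D2) with $\chi_{>R_1}\omega$ and a constant independent of $R_1$. It satisfies (D3) with a sequence whose $\ell^2$ norm $\dd$ tends to $0$ as $R_1\to\infty$. Since $0\leq a-b'\leq a$, Cauchy--Schwarz gives
\[
\LEs{(a-b')\p_tu}\lesssim\Big(\sum_j2^j\|a-b'\|_{L^\infty(\R\times A_j)}\Big)^{1/2}\|a^{1/2}\p_tu\|\leq C_{R_1}\D .
\]
So replacing $a$ by $b'$ increases $\D$ by at most a factor depending on $R_1$, and we may assume $a=b'$.

The two lemmas now give, with a constant independent of large $R_1$,
\begin{equation}\label{eq:large}
\M_\rho(u)^2+\|q^{1/2}\ang u\|^2\lesssim\sigma(\rho)\LEo{u}^2+\D\N+\dd\N^2 .
\end{equation}
For small $\dd$, the case $\rho=1$ shows that $\N\lesssim\LEo{u}+\D$. Insert this in \eqref{eq:large}, take $R_1$ and $\rho$ large in terms of $\eta$, and use Young's inequality.
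\end{proof}

\subsection{Proof of the Multiplier Estimate: Lemma \ref{l:morawetz}}
Integration by parts gives the flat identity
\begin{multline*}
\iint\Box_mu\,X_\rho u=\Big[\int\p_tu\,X_\rho u\,dx\Big]_0^T\\
+\iint\Big(\frac{\rho q^2}2\big((\p_tu)^2+(\p_ru)^2\big)+\Big(q-\frac{\rho q^2}2\Big)|\ang u|^2+\frac{\rho q^3}ru^2\Big).
\end{multline*}
Since $\rho q\leq1$, the last integral controls the left side of the lemma.

Let $h^{\alpha\beta}=g^{\alpha\beta}-m^{\alpha\beta}$, so that $\Box_m=\Box_g+\p_\alpha h^{\alpha\beta}\p_\beta$. In the term containing $h$, move $\p_\alpha$ onto $X_\rho u$. We have
\[
h^{\alpha\beta}\p_\beta u\,\p_\alpha X_\rho u=\tfrac12h^{\alpha\beta}q\,x\cdot\nabla(\p_\alpha u\p_\beta u)+O\big(|h|q(|\p u|^2+q^2u^2)\big).
\]
One more integration by parts bounds the integral of this expression by a multiple of
\[
\iint(|h|+r|\nabla h|)\,q\,(|\p u|^2+q^2u^2)\lesssim\sigma(\rho)\LEo{u}^2 .
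\]
By Hardy's inequality, all terms at $t=0,T$ are $O(\|\p u\|_{L^\infty_tL^2_x}^2)$. \qed

\subsection{Splitting the Solution}
The $LE^1$ norm bounds $r^{-1/2}\p u$ and $r^{-3/2}u$ on each $A_j$, with no summability in $j$. The next lemma splits $u$ into two pieces, each of which has one of these two quantities in $L^2$.

\begin{lemma}\label{l:split}
Under the hypotheses of Lemma \ref{l:longrange}, and with the same dependence of constants, we can write $u=u^\flat+u^\sharp$ on $[0,T]\times\{r\geq2\}$, with both terms smooth and, on that region,
\[
\|r^{-1/2}\p u^\flat\|+\|r^{-3/2}u^\sharp\|+\max_{t=0,T}\|r^{-1}u^\sharp(t)\|_{L^2}\lesssim\N .
\]
\end{lemma}
\begin{proof}
1) Let $v=\chi_{>1}u$ and $U=\one_{[0,T]}v$. Hats denote the Fourier transform in $t$. Let $W(\tau,r)$ be the spherical mean of $\widehat U(\tau,\cdot)$. Write $\|\cdot\|_*$ for the norm of $L^2(d\tau\,dr/r)$, and set
\[
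Z=\|\min(1,r|\tau|)^{1/2}W\|_*+\|\one_{r|\tau|\leq2}\,r\p_rW\|_*<\infty .
\]
On all of $\R^4$ define $\widehat{u^\flat}=\chi(r|\tau|)W$ and $u^\sharp=U-u^\flat$. The Poincar\'e inequality on spheres gives $\|r^{-3/2}(\widehat U-W)\|_{L^2(\R^4)}\lesssim\N$. Hence, by Plancherel's theorem,
\begin{equation}\label{eq:Zcontrols}
\|r^{-1/2}\p u^\flat\|_{L^2(\R^4)}+\|r^{-3/2}u^\sharp\|_{L^2(\R^4)}+\|r^{-3/2}\min(1,r|\tau|)^{1/2}\widehat U\|_{L^2(\R^4)}\lesssim Z+\N .
\end{equation}
For $t\notin[0,T]$ we have $u^\flat=-u^\sharp$. Integrating $r^{-2}\p_t(u^\flat)^2$ over $t<0$ and over $t>T$ therefore gives $\|r^{-1}u^\flat(t)\|_{L^2}\lesssim Z+\N$ for $t=0,T$. In view of \eqref{eq:easy}, it remains to prove that $Z\lesssim\N$.

2) Define the following functions, extended by zero for $t\notin[0,T]$:
\[
f=\chi_{>1}Pu+[\Box_g,\chi_{>1}]u,\qquad F=b\p_tu,\qquad G^\alpha=h^{\alpha\beta}\p_\beta v .
\]
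They vanish for $r\leq1$. Since $(c_j)\in\ell^1$ and $b\lesssim r^{-1}$,
\begin{equation}\label{eq:sources}
\LEs{f}+\LEs{r^{-1}G}+\|r^{1/2}F\|\lesssim\N .
\end{equation}
On $[0,T]$ we have $\Box_mv=f-F+\p_\alpha G^\alpha$. Thus $-(\tau^2+\Delta)\widehat U=H$, where
\[
H=\widehat f-\widehat F+i\tau\widehat G^0+\p_j\widehat G^j+\big[e^{-it\tau}(g^{0\beta}\p_\beta v-i\tau v)\big]_{t=0}^{t=T}.
\]
Take spherical means. Since $W=0$ for $r\leq1$, solving the resulting equation for $rW$ gives
\[
W(\tau,r)=-\int_{|y|<r}K(\tau,r,|y|)H(\tau,y)\,dy,\qquad K(\tau,r,s)=\frac{\sin\tau(r-s)}{4\pi\tau rs}.
\]
The kernel $K$ vanishes at $s=r$. So $Z$ is the sum of $\|\int_{|y|<r}kH\,dy\|_*$ over the two kernels
\[
k=\min(1,r|\tau|)^{1/2}K,\qquad k=\one_{r|\tau|\leq2}\,r\p_rK=\frac{\one_{r|\tau|\leq2}}{4\pi s}\Big(\cos\tau(r-s)-\frac{\sin\tau(r-s)}{\tau r}\Big).
\]
Put $\kappa(z)=\min(|z|^{1/2},|z|^{-1})$ and $\Lambda=\kappa(r\tau)+s/r$. The last bracket equals $s/r+O(r^2\tau^2)$. Hence both kernels satisfy, for $0<s\leq r$,
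\begin{equation}\label{eq:kernel}
|k|\lesssim\frac\Lambda s,\qquad|k|\lesssim\frac1{s\langle r\tau\rangle},\qquad|\tau k|+|\p_sk|\lesssim\frac\Lambda{s^2}.
\end{equation}
Also $\int_s^\infty\Lambda^2\,dr/r\lesssim1$. By Minkowski's inequality, every $\Phi(\tau,y)$ vanishing for $|y|\leq1$ satisfies
\begin{equation}\label{eq:minkowski}
\Big\|\int_{|y|<r}\frac{\Lambda|\Phi|}{|y|}dy\Big\|_*\lesssim\Big\|\int\frac{|\Phi|}{|y|}dy\Big\|_{L^2_\tau}\lesssim\sum_j2^{j/2}\|\Phi\|_{L^2(\R\times A_j)}.
\end{equation}
We now estimate the contribution of each term of $H$ to $Z$.

3) By \eqref{eq:sources}--\eqref{eq:minkowski}, the terms $\widehat f$ and $i\tau\widehat G^0$ contribute $O(\N)$. So does $\p_j\widehat G^j$, after an integration by parts in $y$. The boundary term in that integration is $O(r^{-1}\int_{|y|=r}|\widehat G|\,dS)$, and its $*$-norm is $O(\|r^{-1/2}G\|)=O(\N)$.

4) For the terms at $t=0,T$, note that $\int\langle r\tau\rangle^{-2}d\tau=\pi/r$. So the one-dimensional Hardy inequality gives
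\begin{equation}\label{eq:data}
\Big\|\frac1{\langle r\tau\rangle}\int_{|y|<r}\frac{|\varphi(y)|}{|y|}dy\Big\|_*\lesssim\|\varphi\|_{L^2(\R^3)}.
\end{equation}
By the second bound in \eqref{eq:kernel}, this handles $g^{0\beta}\p_\beta v$. It also handles $\tau v$ when $r|\tau|\leq2$, since then $|\tau v|\leq2|v|/|y|$. When $r|\tau|>2$ only the first kernel is present, and an integration by parts in $s$ gives
\[
\Big|\int_{|y|<r}\tau Kv\,dy\Big|\lesssim\frac1{r|\tau|}\int_{|y|<r}\frac{|\nabla v|+|v|/|y|}{|y|}dy .
\]
So \eqref{eq:data} applies again. These terms contribute $O(\D)$.

5) It remains to treat $\widehat F$. Fix $\theta\in(0,1)$, and consider first the region $|y||\tau|\geq\theta$. By Cauchy--Schwarz, its contribution is pointwise at most a multiple of
\[
\kappa(r\tau)\big(\log_+(r|\tau|/\theta)\big)^{1/2}\big\||y|^{1/2}\widehat F(\tau,\cdot)\big\|_{L^2}+\frac1r\int_{|y|<r}|\widehat F|\,dy .
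\]
Using Hardy's inequality for the second term, the $*$-norm of this is at most $C_\theta\|r^{1/2}F\|\leq C_\theta\N$.

In the region $|y||\tau|<\theta$, write $b_0=b(0,\cdot)$ and $\tilde b=b-b_0$. Then
\[
\widehat F=\big[e^{-it\tau}bu\big]_{t=0}^{t=T}+i\tau b_0\widehat U+\big(\tilde b\,\p_tu^\flat-u^\sharp\p_tb\big)^{\wedge}+i\tau\big(\tilde bu^\sharp\big)^{\wedge}.
\]
The first term contributes $O(\D)$, by \eqref{eq:data}. For the second, Cauchy--Schwarz gives
\[
\int_{|y||\tau|<\theta}\frac{|\tau b_0\widehat U|}{|y|}dy\lesssim\theta^{1/2}\big\||y|^{-3/2}\min(1,|y||\tau|)^{1/2}\widehat U(\tau,\cdot)\big\|_{L^2}.
\]
So it contributes $O(\theta^{1/2}(Z+\N))$, by \eqref{eq:minkowski} and \eqref{eq:Zcontrols}. For the last two terms and $y\in A_j$, we have $|\tau|\lesssim2^{-j}$, $|\tilde b|\leq d_j2^{-j}$ and $|\p_tb|\leq d_j4^{-j}$. By \eqref{eq:minkowski} they contribute at most a multiple of
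\[
\sum_jd_j\Big(\|r^{-1/2}\p_tu^\flat\|_{L^2(\R\times A_j)}+\|r^{-3/2}u^\sharp\|_{L^2(\R\times A_j)}\Big)\lesssim\dd(Z+\N).
\]

Altogether $Z\leq C_\theta\N+C(\theta^{1/2}+\dd)(Z+\N)$. For small $\theta$ and $\dd$ we obtain $Z\lesssim\N$.
\end{proof}

\subsection{Proof of the Long-Range Estimate: Lemma \ref{l:longrange}}
We treat the two terms of $X_\rho u$ separately.

1) Let $Y=\|\omega\p u\|$. Pairing $\Box_gu$ with $\omega^2u^\sharp$ gives
\begin{multline*}
\iint\omega^2g^{\alpha\beta}\p_\alpha u\p_\beta u=\Big[\int\omega^2u^\sharp g^{0\beta}\p_\beta u\,dx\Big]_0^T\\
+\iint\Big(\omega^2u^\sharp\Box_gu+g^{\alpha\beta}(\omega\p_\alpha u^\flat-2u^\sharp\p_\alpha\omega)\,\omega\p_\beta u\Big).
\end{multline*}
By (D2), \eqref{eq:easy} and Lemma \ref{l:split}, the right side is $O(\N\D+\N Y)$. The left side is at least $cY^2-C\|\omega\p_tu\|^2$, and $\|\omega\p_tu\|\leq\D$. Hence $Y\lesssim\N$, and
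\[
\Big|\iint b\,\p_tu\;q\,x\cdot\nabla u\Big|\lesssim\D Y\lesssim\D\N .
\]

2) Write $b=b_0+\tilde b$ as above. By \eqref{eq:easy},
\[
\iint b_0q\,u\p_tu=\tfrac12\Big[\int b_0qu^2\,dx\Big]_0^T=O(\D^2).
\]
Since $u^2=(u^\flat)^2+u^\sharp(u+u^\flat)$, we also have
\[
\iint\tilde bq\,u\p_tu=\iint q\Big(\tilde bu^\flat\p_tu^\flat-\tfrac12(\p_tb)u^\sharp(u+u^\flat)\Big)+\tfrac12\Big[\int\tilde bq\,u^\sharp(u+u^\flat)\,dx\Big]_0^T .
\]
Both $r^{-3/2}u$ and $r^{-3/2}u^\flat=r^{-3/2}(u-u^\sharp)$ have $L^2$ norm $O(\N)$ on each set $[0,T]\times(A_j\setminus B_2)$. So (D3), Lemma \ref{l:split} and Cauchy--Schwarz in $j$ bound the right side by $C\dd\N^2$. \qed

\section{Propagation Argument}\label{s:prop}

We next estimate the energy in a bounded region, up to a lower order error. This is the only place where the TGCC is used.

\begin{proposition}\label{p:high}
For every $R\geq R_0$ and $\eta>0$ there are $\e,C>0$ and $\rho\geq R$ such that, for $g$ and $a$ as in Theorem \ref{thm:iled} and all test functions $u$,
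\[
\|\p u\|_R^2\leq\eta\LEo{u}^2+C\big(\|u\|_\rho^2+\D^2\big).
\]
\end{proposition}

Two lemmas are needed. The first says that a high frequency wave cannot have small kinetic energy on a set of times of substantial measure.

\begin{lemma}\label{l:times}
For $s\in(0,1)$ there is $C_s$ with the following property. Let $g\in\G$, let $J$ be an interval of length $\ell\leq1$, and let $S\subset J$ be measurable with $|S|\geq s\ell$. Then for smooth, compactly supported $w$ on $J\times\R^3$,
\[
\int_J\|\nabla w\|_{L^2}^2dt\leq C_s\int_S\|\p_tw\|_{L^2}^2dt+C_s\int_J\Big(\ell^2\|\Box_gw\|^2_{L^2}+\ell^2\|\p w\|_{L^2}^2+\ell^{-2}\|w\|_{L^2}^2\Big)dt .
\]
\end{lemma}

The second transfers an inequality from rays to waves.

\begin{lemma}\label{l:defect}
There is $C_1$, depending only on $\G$, with the following property. Let $K,L,R\geq1$, $\rho=2R+2v_0L$ and $\Oc=(0,L)\times B_\rho$. Let $0\leq\psi_1,\psi_2\in C_c((0,L)\times B_{2R})$. Then there are $\e,C'>0$ such that, if $g\in\G$ is $\e$-slowly varying and all its rays satisfy
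\begin{equation}\label{eq:rayineq}
\int_0^L\psi_1(t,x(t))\,dt\leq K+\int_0^L\psi_2(t,x(t))\,dt,
\end{equation}
then all $u\in C^\infty(\overline\Oc)$ satisfy
\[
\int_\Oc\psi_1|\p u|^2\leq C_1\int_\Oc\Big(\psi_2|\nabla u|^2+\frac KL|\p u|^2\Big)+C'\int_\Oc\big(|u|^2+|\Box_gu|^2\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:high}]
1) We first discretize the damping. Let $M_1=2M^3\geq\|a\|_{L^\infty}$. Choose a finite $\delta/8$-net $\{x_n\}$ in $\overline B_{R_0}$. Choose cutoffs $0\leq\phi_n\leq1$, equal to $1$ where $|x-x_n|\leq\delta/4$ and supported where $|x-x_n|<\delta/2$. Let
\[
s=\min\Big(\frac12,\frac{\Cm}{4(M_1+1)T_0}\Big).
\]
Let $\ell$ be the reciprocal of a large integer, with $v_0\ell\leq\delta/8$ and $8M_1\ell\leq\Cm$. Put
\[
J_i=[i\ell,(i+1)\ell],\qquad S_{i,n}=\{t\in J_i:\al_{\delta/2}(t,x_n)\geq s\}.
\]
Call $(i,n)$ \emph{good} if $J_i\subset[0,T]$ and $|S_{i,n}|\geq s\ell$. Fix $\zeta\in C_c(0,1)$ with $0\leq\zeta\leq2$ and $\int\zeta=1$, and set
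\[
\Psi(t,x)=\sum_{(i,n)\text{ good}}\zeta(t/\ell-i)\,\phi_n(x)^2 .
\]
For $t\in S_{i,n}$ we have $s\phi_n^2\leq a(t,\cdot)$ almost everywhere. Apply Lemma \ref{l:times} to $\phi_nu$ on $J_i$, and sum over good pairs. With $C$ independent of $\ell$, this gives
\begin{equation}\label{eq:Psi}
\iint\Psi|\nabla u|^2\leq C\big(\D^2+\ell^2\LEo{u}^2+\ell^{-2}\|u\|_{2R}^2\big).
\end{equation}

2) Next we show that $\Psi$ inherits the TGCC. Take a ray confined on $I\subset[0,T]$, where $|I|=T_0$. For each $J_i\subset I$ there is $n$ with $|x(t)-x_n|\leq\delta/4$ on $J_i$. Then $\al_\delta(t,x(t))\leq\al_{\delta/2}(t,x_n)$ on $J_i$. If $(i,n)$ is good, the integral of $\Psi$ along the ray over $J_i$ is at least $\ell$. If it is not, the integral of $\al_\delta$ is at most $(M_1+1)s\ell$. Therefore
\[
\Cm\leq2M_1\ell+(M_1+1)sT_0+M_1\int_I\Psi(t,x(t))\,dt,
\]
and so the last integral is at least $\Cm/(2M_1)$. By Lemma \ref{l:rays}, every ray and every interval $I'\subset[0,T]$ then satisfy
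\begin{equation}\label{eq:sojourn}
|\{t\in I':|x(t)|\leq2R\}|\leq K+K\int_{I'}\Psi(t,x(t))\,dt,
\end{equation}
where $K=12R+T_0+2M_1T_0/\Cm$. This constant does not depend on $\ell$.

3) Let $L\geq2R$ be an even integer, and let $\rho=2R+2v_0L\leq3v_0L$. Fix $\psi_1\in C_c((0,L)\times B_{2R})$ with values in $[0,1]$, equal to $1$ on $[L/4,3L/4]\times B_R$. Consider a window $[t_0,t_0+L]\subset[0,T]$ with $t_0\in\frac L2\mathbb Z$, and translate it to $[0,L]$. By \eqref{eq:sojourn}, the inequality \eqref{eq:rayineq} holds with $\psi_2=K\Psi(t_0+\cdot,\cdot)$.

For fixed $\ell$ and $L$, only finitely many functions $\psi_2$ can occur. So Lemma \ref{l:defect} applies on all windows with the same $\e$ and $C'$. The middle halves of the windows cover $[0,T]$ except for a set of measure at most $2L$. Summing over windows gives
\[
\|\p u\|_R^2\leq2C_1K\iint\Psi|\nabla u|^2+6v_0C_1K\M_\rho(u)^2+C_{\ell,L}\big(\|u\|_\rho^2+\D^2\big).
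\]
Bound the first term by \eqref{eq:Psi} with $\ell$ small, and the second by Proposition \ref{p:large} with $L$ large.
\end{proof}

\subsection{Proof of the Estimate on Measurable Sets of Times: Lemma \ref{l:times}}
In this proof $|\cdot|_2$ is the norm of $L^2(\R^3)$.

1) Dividing $\Box_g$ by $-g^{00}$ and dropping first order terms gives an operator
\[
\mathcal L=\p_t^2-\gamma^j\p_j\p_t-\gamma^{ij}\p_i\p_j .
\]
Its coefficients are bounded and Lipschitz, $\gamma^{ij}$ is uniformly elliptic, and $|\mathcal Lw|\lesssim|\Box_gw|+|\p w|$. Let $w_\lambda=\Pi_\lambda w$ be the dyadic Littlewood--Paley pieces of $w$ in $x$, and let $F_\lambda=\mathcal Lw_\lambda$. The operators $\sum_{\lambda\geq1}\pm\Pi_\lambda\p_j$ have symbols bounded in $S^1_{1,0}$, uniformly in the signs. Applying Proposition \ref{a:commutator} to them and averaging over signs gives, at each time,
\begin{equation}\label{eq:LP}
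\sum_{\lambda\geq1}|F_\lambda|_2^2\lesssim|\Box_gw|_2^2+|\p w|_2^2 .
\end{equation}
Pairing with $w_\lambda$ shows that $|\gamma^{ij}\p_i\p_jw_\lambda|_2\gtrsim\lambda|\nabla w_\lambda|_2$ for $\lambda\geq\lambda_0$, where $\lambda_0\geq1$ depends on $\G$. Frequencies below $\lambda_0/\ell$ are covered by the term $\ell^{-2}|w|_2^2$. So fix $\lambda\geq\lambda_0/\ell$.

2) Let $\kappa\in(0,1)$ be small. Divide $J$ into equal intervals $I$ of length $h$, where $\kappa/2\leq h\lambda\leq\kappa$. On one of them put $e=\sup_I|\p w_\lambda|_2$ and $\varphi=\int_I|F_\lambda|_2\,dt$. The equation gives $|\p_t\p w_\lambda|_2\lesssim\lambda e+|F_\lambda|_2$. So $\p w_\lambda$ varies by $O(\kappa e+\varphi)$ in $L^2$ over $I$. In particular $e\lesssim|\p w_\lambda(t)|_2+\varphi$ for each $t\in I$.

Integrating the equation between $t,t'\in I$ gives
\[
\p_tw_\lambda(t')-\p_tw_\lambda(t)=(t'-t)(\gamma^{ij}\p_i\p_jw_\lambda)(t)+O_{L^2}\big(\kappa|\p_tw_\lambda(t)|_2+\kappa^2e+\varphi\big).
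\]
Combining these facts,
\begin{equation}\label{eq:twotimes}
\lambda|t-t'|\,e\lesssim|\p_tw_\lambda(t)|_2+|\p_tw_\lambda(t')|_2+\kappa^2e+\varphi .
\end{equation}

3) Suppose $|S\cap I|\geq sh/2$. By Chebyshev's inequality, $|\p_tw_\lambda|_2^2\leq\frac4{sh}\int_{S\cap I}|\p_tw_\lambda|_2^2\,dt$ on a subset of $I$ of measure at least $sh/4$. Choose $t,t'$ in this subset with $|t-t'|\geq sh/5$. If $\kappa$ is a small multiple of $s$, the term $\kappa^2e$ in \eqref{eq:twotimes} can be absorbed. Moreover, \eqref{eq:energy} and Gr\"onwall's inequality give $\sup_J|\p w_\lambda|_2\lesssim e+\int_J|F_\lambda|_2\,dt$. Hence
\[
h\sup_J|\p w_\lambda|_2^2\leq C_s\Big(\int_{S\cap I}|\p_tw_\lambda|_2^2\,dt+h\ell\int_J|F_\lambda|_2^2\,dt\Big).
\]
The intervals with $|S\cap I|\geq sh/2$ have total length at least $s\ell/2$. Sum over them, then sum over $\lambda$ using \eqref{eq:LP}. \qed

\subsection{Proof of the Propagation Estimate: Lemma \ref{l:defect}}
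1) Suppose the conclusion fails with $\e=1/k$ and $C'=k$ for every $k$. We obtain metrics $g_k$ and functions $u_k$ with $\|\p u_k\|_{L^2(\Oc)}=1$, such that $u_k$ and $\Box_{g_k}u_k$ tend to $0$ in $L^2(\Oc)$. Along a subsequence, $g_k\to g$ in $C^1_{\mathrm{loc}}$, where $g\in\G$ is stationary. The rays of $g$ satisfy \eqref{eq:rayineq}, by continuous dependence. Along a further subsequence, $u_k$ has a defect measure $\mu$, as in Proposition \ref{a:measure}.

2) Let $p$ be the symbol of $g$. Let $Q_0,Q_1$ be classical operators of orders $0$ and $1$, with principal symbols $q_0,q_1$ and with kernels compactly supported in $\Oc\times\Oc$. Since $\Box_{g_k}$ is symmetric,
\[
\langle Q_0\Box_{g_k}u_k,u_k\rangle\to0,\qquad\langle[\Box_{g_k},Q_1]u_k,u_k\rangle\to0 .
\]
By Proposition \ref{a:commutator}, replacing $g_k$ by a fixed smooth $g'$ changes these expressions by $O(\|g_k-g'\|_{C^1(\Oc)})$. Let $k\to\infty$, and then let $g'\to g$ in $C^1(\Oc)$. We get
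\[
\int q_0p\,d\mu=0,\qquad\int H_pq_1\,d\mu=0 .
\]
So $\mu$ is carried by $\{p=0\}$. By \eqref{eq:char} and homogeneity, we may regard it as a measure on the cross-section $\{|\tau|=1\}$, and then its mass is at most $1$. The field $H_p$ is tangent to this section because $g$ is stationary.

Put $\nu=|\p_\tau p|\mu\simeq\mu$ and $V=H_p/\p_\tau p$. Near $\{p=0\}$ the field $V$ is Lipschitz, $Vt=1$, and $\int V\phi\,d\nu=0$ for all smooth compactly supported $\phi$. Hence $\nu$ is transported by the flow of $V$ inside $\Oc$.

3) Rays that meet $\overline B_{2R}$ during $[0,L]$ stay in a fixed compact subset of $B_\rho$ during that time. On the corresponding integral curves, $\nu=dt\otimes\nu_0$ in flow coordinates, and the mass of $\nu_0$ is $O(1/L)$. Integrating \eqref{eq:rayineq} against $\nu_0$ and using \eqref{eq:char} gives
\[
\int\psi_1(1+|\xi|^2)\,d\mu\leq C\Big(\int\psi_2|\xi|^2d\mu+\frac KL\Big),
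\]
with $C$ depending only on $\G$. On the other hand, the failure of the conclusion gives in the limit the reverse inequality, with $C_1$ in place of $C$. This is a contradiction if $C_1=2C$. \qed

\section{Local Energy Decay}\label{s:led}

The last ingredient removes the error term from Proposition \ref{p:high}.

\begin{proposition}\label{p:low}
For every $R\geq1$ and $\eta>0$ there are $\e,C>0$ such that, for smooth $\e$-slowly varying $g\in\G$, admissible $a$, and test functions $u$,
\[
\|u\|_R^2\leq\eta\LEo{u}^2+C\D^2 .
\]
\end{proposition}

\subsection{Fixed Frequency}
For stationary $g$ and $\tau\in\R$, define
\[
P_\tau w=e^{-it\tau}\Box_g(e^{it\tau}w),\qquad\mf_{\rho,\tau}(w)^2=\frac1\rho\int_{B_\rho}\big(|\nabla w|^2+(\tau^2+\rho^{-2})|w|^2\big)dx .
\]

\begin{lemma}\label{l:unique}
Let $g\in\G$ be stationary and $\tau\in\R$. If $w\in H^1_{\mathrm{loc}}$, $P_\tau w=0$, and $\mf_{\rho_i,\tau}(w)\to0$ for some sequence $\rho_i\to\infty$, then $w=0$.
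\end{lemma}
\begin{proof}
If $\tau=0$, local boundedness for divergence form elliptic equations gives $\sup_{B_{\rho_i/2}}|w|\lesssim\mf_{\rho_i,0}(w)\to0$.

Let $\tau\neq0$. By ellipticity, $w\in H^2_{\mathrm{loc}}$. Put $w_i=\chi_{<\rho_i/2}w$ and $S_i=\sup_{\rho\geq1}\mf_{\rho,\tau}(w_i)<\infty$. The function $P_\tau w_i$ is supported where $r\simeq\rho_i$, and $\rho_i^{1/2}\|P_\tau w_i\|_{L^2}\lesssim\mf_{\rho_i,\tau}(w)$. Apply Lemma \ref{l:morawetz} to the real and imaginary parts of $e^{it\tau}w_i$, divide by $T$, and let $T\to\infty$. This gives
\[
\mf_{\rho,\tau}(w_i)^2\lesssim\sigma(\rho)S_i^2+\mf_{\rho_i,\tau}(w)S_i .
\]
Since $\sigma(\rho)\to0$, and $w_i=w$ on any fixed ball for large $i$, the sequence $S_i$ is bounded. Letting $i\to\infty$ then shows that $\mf_{\rho,\tau}(w)\to0$ as $\rho\to\infty$. Proposition \ref{a:rellich} gives $w=0$.
\end{proof}

\begin{lemma}\label{l:compact}
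Let $R\leq\rho_1<\rho_2<\cdots\to\infty$ and $\eta>0$. There is $n$ such that, for all stationary $g\in\G$, all $\tau\in\R$, and all $w\in H^1_{\mathrm{loc}}$,
\[
\|w\|_{L^2(B_R)}^2\leq\eta\sum_{i=1}^n2^i\mf_{\rho_i,\tau}(w)^2+n\langle\tau\rangle^{-2}\|P_\tau w\|^2_{H^{-1}(B_{\rho_n})}.
\]
\end{lemma}
\begin{proof}
Otherwise there are counterexamples $g_n,\tau_n,w_n$ with $\|w_n\|_{L^2(B_R)}=1$. They satisfy $\mf_{\rho_i,\tau_n}(w_n)^2\leq2^{-i}/\eta$ for $i\leq n$. So $w_n$ is bounded in $H^1_{\mathrm{loc}}$, and the case $i=1$ shows that $\tau_n$ is bounded. Pass to a subsequence along which $g_n\to g$, $\tau_n\to\tau$, and $w_n\rightharpoonup w$ in $H^1_{\mathrm{loc}}$. Then $P_\tau w=0$, $\mf_{\rho_i,\tau}(w)^2\leq2^{-i}/\eta$ for all $i$, and $\|w\|_{L^2(B_R)}=1$. This contradicts Lemma \ref{l:unique}.
\end{proof}

\subsection{Freezing the Metric}
\begin{proof}[Proof of Proposition \ref{p:low}]
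By Proposition \ref{p:large}, choose $R\leq\rho_1<\rho_2<\cdots\to\infty$ such that
\begin{equation}\label{eq:sparse}
\M_{\rho_i}(u)^2\leq4^{-i}\LEo{u}^2+C_i\D^2 .
\end{equation}
Let $n$ be given by Lemma \ref{l:compact}, with $\eta/4$ in place of $\eta$. Fix $\theta\in C_c^\infty(-1,1)$ with $\sum_k\theta(\cdot-k)^2=1$. For $L\geq1$, and for integers $k$ with $[(k-1)L,(k+1)L]\subset[0,T]$, put $v_k=\theta(t/L-k)u$ and $g_k=g(kL,\cdot)$. Then
\[
\Box_{g_k}v_k=\Box_gv_k+\p_\alpha G_k^\alpha,\qquad G_k^\alpha=(g^{\alpha\beta}-g_k^{\alpha\beta})\p_\beta v_k .
\]
These functions vanish for $|t-kL|\geq L$, and
\[
|\Box_gv_k|+|G_k|\lesssim|\Box_gu|+(L^{-1}+\e L)(|u|+|\p u|).
\]
Apply Lemma \ref{l:compact} to $\widehat v_k(\tau,\cdot)$ and the metric $g_k$. Integrate in $\tau$ and sum over $k$. The times that are not fully covered have measure at most $3L$, and there we use \eqref{eq:easy}. We obtain
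\[
\|u\|_R^2\leq\frac\eta2\sum_{i=1}^n2^i\M_{\rho_i}(u)^2+C_n(L^{-2}+\e^2L^2)\LEo{u}^2+C_{n,L}\D^2 .
\]
Now use \eqref{eq:sparse}, take $L$ large, and then take $\e$ small.
\end{proof}

\subsection{Combination of Estimates}
\begin{proof}[Proof of Theorem \ref{thm:iled}]
Recall that $\LEo{u}\simeq\sup_{\rho\geq1}\M_\rho(u)$. Proposition \ref{p:large} lets us absorb all large $\rho$. So there are $R\geq R_0$ and $C_2$ with
\[
\LEo{u}^2\leq C_2\big(\|\p u\|_R^2+\|u\|_R^2+\D^2\big).
\]
Proposition \ref{p:high} with $\eta=1/(2C_2)$ then gives $\rho$ and $C_3$ such that, for small $\e$,
\[
\LEo{u}^2\leq C_3\big(\|u\|_\rho^2+\D^2\big).
\]
Finally apply Proposition \ref{p:low} on $B_\rho$ with $\eta=1/(2C_3)$, decreasing $\e$ if necessary. This proves \eqref{eq:goal}, and Proposition \ref{p:reduce} completes the proof.
\end{proof}

\section{Necessity of the Hypotheses}\label{s:nec}

The coefficients of $P$ are real, so we may test \eqref{eq:iled} on complex functions.

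\subsection{Geometric Control}
\begin{proof}[Proof of Theorem \ref{thm:converse}]
We adapt the Gaussian beam argument of \cite{Ral69,Sbi15}. Let $T_0\geq2$ and $\e=1/T_0$. Take a ray confined on $I=[t_0,t_0+T_0]$, and let $v_k$ be given by Proposition \ref{a:beam}. By \eqref{eq:energy}, $\|\p v_k(t)\|_{L^2}\simeq1$ on $I$ for large $k$, with constants independent of $T_0$.

Let $u_k=\vartheta(t-t_0)v_k$, extended by zero to $[0,t_0+T_0]$. It has zero initial data and is supported in $B_{R_0+1}$. For large $k$,
\[
\LEo{u_k}^2\gtrsim T_0,\qquad\LEs{Pu_k}^2\lesssim1+\int_I\au_\delta(t,x(t))\,dt .
\]
Hence $T_0\leq CC_0^2\big(1+\int_I\au_\delta(t,x(t))\,dt\big)$, where $C$ depends only on $\G$ and $M$. Take $T_0=2+2CC_0^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:iff}]
By Lemma \ref{l:rays} and continuous dependence, the points lying on trapped rays form a compact set $\mathcal K$. So $\al_\delta$ and $\au_\delta$ converge to $a$ uniformly on $[0,\infty)\times\mathcal K$ as $\delta\to0$. Necessity now follows from Theorem \ref{thm:converse}. Sufficiency follows from Lemma \ref{l:trapped} and Theorem \ref{thm:iled}.
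\end{proof}

\subsection{The $\ell^1$ Condition}
We place the damping near the nodes of a standing wave. There it reflects the wave while absorbing very little, much like an oscillating potential of Wigner--von Neumann type.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Write $\|f\|_\dagger=\sum_j\|\jx^{1/2}f\|_{L^2(A_j)}$. We will construct $a=\sum_na_n$, frequencies $\tau_n$, and functions $w_n\in C_c^\infty(\R^3)$ such that
\begin{equation}\label{eq:quasi}
\|(-\Delta-\tau_n^2+i\tau_na)w_n\|_\dagger\lesssim1,\qquad\|w_n\|_{L^2(B_1)}\gtrsim n .
\end{equation}
This suffices. Indeed $u=\vartheta(t/T)e^{it\tau_n}w_n$ has zero data, and for large $T$ it satisfies $\LEs{Pu}\lesssim T^{1/2}$ and $\LEo{u}\gtrsim nT^{1/2}$.

Suppose $a_k$ and $w_k$ have been chosen for $k<n$, all supported in $B_{R'}$ with $R'\geq1$. Let $\tau=\tau_n<1/R'$ and $\eta>0$ be small. Consider the function of $r$ that equals $e_j2^{-j}$ on $A_j$. Because $(e_j)\notin\ell^1$, its integral over $\{r>2/\tau:|\sin\tau r|<\eta\}$ is infinite. So there is a smooth $a_n(r)\geq0$ below this function, compactly supported in that set, with $\int a_n\,dr=n$. Choose $\rho$ with $\supp a_n\subset B_\rho$.

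Let $v''+\tau^2v=i\tau a_nv$, with $v=\cos\tau r$ for $r\geq\rho$. Variation of parameters gives $v=y\sin\tau r+z\cos\tau r$, where
\[
y'=ia_nv\cos\tau r,\qquad z'=-ia_nv\sin\tau r .
\]
By Gr\"onwall's inequality, $|y|+|z|\leq e^{2n}$. Hence $z=1+O_n(\eta)$ and $y'=ia_n(1+O_n(\eta))$. For small $\eta$, the constant values $y_0,z_0$ taken on $r\leq2/\tau$ therefore satisfy $n/2\leq|y_0|\leq2n$ and $|z_0|\leq2$. Define
\[
w_n=\frac{\chi_{<\rho}}{\tau r}\big(v-z_0\chi_{<1/\tau}\cos\tau r\big).
\]
For $r\leq1/\tau$ this equals $y_0\sin(\tau r)/(\tau r)$. So $w_n$ is smooth, and the second bound in \eqref{eq:quasi} holds.

The function $(-\Delta-\tau^2+i\tau a_n)w_n$ is $O(\tau^2)$ for $1\leq\tau r\leq2$, is $O(\rho^{-2})$ for $\rho\leq r\leq2\rho$, and vanishes elsewhere. So its $\dagger$-norm is $O(1)$. The earlier dampings contribute $O(\tau n\sum_{k<n}\|a_k\|_\dagger)$, which is $O(1)$ for small $\tau$. The later ones vanish on $\supp w_n$. This proves \eqref{eq:quasi}.
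\end{proof}

\subsection{The $\ell^2$ Condition}
Here the damping on $A_j$ oscillates in phase with a wave of frequency $2^{-j}$. Their product has a static part, and the Newtonian potentials of these static parts add up near the origin. The term of \eqref{eq:iled} that becomes large is $\|\jx^{-1}u\|_{LE}$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
We may assume $e_j\leq1$. Fix a nonzero $\phi\in C_c^\infty$ with $0\leq\phi\leq1$, supported within distance $1/8$ of $(0,0,5/4)$. Then $\phi(2^{-j}x)$ is supported in $A_j$. For a finite set of indices $J$, phases $\theta\in(\R/2\pi\mathbb Z)^J$, and $\kappa\in(0,1]$, let
\begin{equation}\label{eq:family}
a=\sum_{j\in J}a_j,\qquad a_j=\kappa e_j2^{-j}\phi(2^{-j}x)\big(1+\cos(2^{-j}t+\theta_j)\big).
\end{equation}
These dampings satisfy the required symbol bounds uniformly. Let $\Rc_af$ be the solution of $(\Box_m+a\p_t)u=f$ on $[0,T]$ with zero data.

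1) It suffices to show that the norms of $\Rc_a:LE^*\to LE^1$ are unbounded as $J,\theta,\kappa,T$ vary. Indeed, suppose $a^{(n)}$ has norm at least $n$ on $[0,T_n]$ and is supported in $B_{\rho_n}$. Choose times $t_n\geq0$ and non-negative cutoffs $\chi_n(t)$ with disjoint supports, such that $\chi_n=1$ on $[t_n,t_n+T_n]$ and $|\chi_n^{(k)}|\leq C_k\rho_n^{-k}$. Then $\sum_n\chi_n(t)a^{(n)}(t-t_n,x)$ satisfies the symbol bounds. It violates \eqref{eq:iled}, as one sees by translating solutions and extending them by zero to $t<t_n$.

So assume, for a contradiction, that all these norms are at most $C_0\geq1$. Below, $T$ is large depending on $J$. Implicit constants do not depend on $C_0,J,\theta,\kappa,T$, and $o(1)$ refers to $T\to\infty$.

2) Let $\mu\geq0$ be a nonzero, smooth, even function on $S^2$, supported in $\{|\sigma_3|\leq1/2\}$. Put
\[
U(x)=\int_{S^2}\cos(x\cdot\sigma)\mu(\sigma)\,d\sigma .
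\]
Then $\Delta U=-U$, and $U>0$ on $\supp\phi\subset B_{\pi/2}$. By stationary phase, $|U|+|\nabla U|\lesssim\jx^{-1}$. Also $U$ decreases rapidly in the cone over $\supp\phi$, because there $\pm x/r$ stays away from $\supp\mu$.

The free waves $u_j=e^{i2^{-j}t}U(2^{-j}x)$ satisfy $|\p u_j|\lesssim\jx^{-1}$. Let $\Theta=\vartheta(t/T)\chi_{<T}$. The decay of $U$ in the cone gives
\begin{equation}\label{eq:cone}
\LEs{a\p_t(\Theta u_j)}\lesssim\kappa T^{1/2}\sum_k2^{k-j}\langle2^{k-j}\rangle^{-2}+o(1)\lesssim\kappa T^{1/2}+o(1).
\end{equation}
Put
\[
v=\Theta\sum_{j\in J}e_je^{i\theta_j}u_j,\qquad B^2=\sum_{j\in J}e_j^2 .
\]
For large $T$ and all complex $z_j$, we have $\int_0^T|\sum_Jz_je^{i2^{-j}t}|^2dt\leq2T\sum_J|z_j|^2$. So $\Box_mv$, which is supported in $r\leq2T$, has $L^2_t$ norm $O(BT^{-1/2}\jx^{-1})$ at each $x$. Hence $\LEs{\Box_mv}\lesssim BT^{1/2}$.

Let $\mathbb E$ denote the average over $\theta$. We have $v=\Rc_a(\Box_mv)+\Rc_a(a\p_tv)$ and $\mathbb Ev=0$. Therefore
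\begin{equation}\label{eq:upper}
\LEo{\mathbb E\,\Rc_a(a\p_tv)}\lesssim C_0BT^{1/2}.
\end{equation}

3) We now compute the same average. Fix $j\in J$, and let $a'=a-a_j$. This damping is of the form \eqref{eq:family} and does not depend on $\theta_j$. We have
\[
\Rc_a=\Rc_{a'}-\Rc_a\,a_j\p_t\,\Rc_{a'},\qquad\|a_j\p_t\|_{LE^1\to LE^*}\lesssim\kappa e_j .
\]
By \eqref{eq:cone}, replacing $\Rc_a$ by $\Rc_{a'}$ in $\Rc_a(a\p_t(\Theta u_j))$ costs $O(C_0^2\kappa^2e_jT^{1/2})+o(1)$ in $LE^1$. After this replacement, the average over $\theta_j$ passes through $\Rc_{a'}$.

Let $\Phi>0$ be the Newtonian potential with $-\Delta\Phi=\phi U$. Up to errors that are $o(1)$ in $LE^*$,
\[
\mathbb E_{\theta_j}\big[e^{i\theta_j}a\p_t(\Theta u_j)\big]=\frac{i\kappa e_j}2\,4^{-j}\,\Theta\cdot(\phi U)(2^{-j}x)=\frac{i\kappa e_j}2(\Box_m+a'\p_t)\big[\Theta\,\Phi(2^{-j}x)\big].
\]
The errors arise when derivatives fall on $\Theta$. They are $O_J(T^{-1/2})$, because $|\nabla^k\Phi|\lesssim\jx^{-1-k}$ and the dampings have compact support in $x$. Apply $\Rc_{a'}$, multiply by $e_j$, average over the other phases, and sum over $j$. In $LE^1$ we get
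\[
\mathbb E\,\Rc_a(a\p_tv)=\frac{i\kappa}2\,\Theta\sum_{j\in J}e_j^2\,\Phi(2^{-j}x)+O(C_0^2\kappa^2B^2T^{1/2})+o(1).
\]
On $A_0$ we have $\Phi(2^{-j}x)\gtrsim1$, uniformly in $j$. Comparing with \eqref{eq:upper} gives
\[
\kappa B^2\lesssim C_0B+C_0^2\kappa^2B^2 .
\]
Fix $\kappa\ll C_0^{-2}$. Then $B\lesssim C_0/\kappa$ for every finite $J$, which contradicts $(e_j)\notin\ell^2$.
\end{proof}

\subsection{The $\ell^\infty$ Condition}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
Suppose $a\geq n2^{-j}$ on $\R_+\times A_j$. With $\phi$ as above, solve $Pu=0$ with data $(\phi(2^{-j}x),0)$. The initial energy is comparable to $2^j$. So \eqref{eq:energy} gives $\|\p_tu\|^2_{L^2(\R_+\times A_j)}\lesssim4^j/n$, and hence
\[
\|u(t)-u(0)\|_{L^2(A_j)}^2\lesssim t4^j/n .
\]
Since $\|u(0)\|^2_{L^2(A_j)}\simeq8^j$, we have $\|u(t)\|_{L^2(A_j)}^2\gtrsim8^j$ up to a time $T\simeq n2^j$. Thus $\LEo{u}^2\gtrsim n2^j\simeq n\|\p u(0)\|_{L^2}^2$, and $n$ can be arbitrarily large.
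\end{proof}

\subsection{Slow Variation}
Time-periodic metrics are known to amplify waves \cite{CR08}. In the following example the amplification along one ray outruns the damping.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(4)]
Use cylindrical coordinates $(\varrho,\theta,z)$. Let $c(t,x)>0$ be smooth and periodic in $t$, with $c=1$ for $r\geq2$ and
\[
c=\varrho\big(1+\tfrac12\sin4(t-\theta)\big)\qquad\text{near the circle }\{\varrho=1,\ z=0\}.
\]
Take $\Box_g=\p_t^2-\nabla\cdot c^2\nabla$ and $a=\chi_{<R_0+2}$. The TGCC holds trivially.

Near the circle,
\[
c|\xi|=\big(1+\tfrac12\sin4(t-\theta)\big)\big(\xi_\theta^2+\varrho^2\xi_\varrho^2+\varrho^2\xi_z^2\big)^{1/2}.
\]
Hamilton's equations with $\xi_\varrho=\xi_z=0$ show that $\varrho=1$, $z=0$, $\theta=t$ is a ray. Along it $\p_tc/c=2$. Let $v_k$ be given by Proposition \ref{a:beam} on $[0,T]$, with $\delta\leq1$ so small that $\p_tc/c\geq3/2$ on $\supp v_k$.

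Pairing $\Box_gv_k$ with $v_k$ shows that $\int_0^t\int(|\p_tv_k|^2-c^2|\nabla v_k|^2)\to0$, uniformly in $t\leq T$. So by \eqref{eq:energy} the energy of $v_k$ satisfies
\[
E(t)\geq E(0)+\frac32\int_0^tE(s)\,ds-o(1).
\]
Hence $E(T)\gtrsim e^{3T/2}$ for large $k$. Now put $u_k=e^{-t/2}v_k$. Then $Pu_k=e^{-t/2}(\Box_gv_k-v_k/4)\to0$ in $L^1_tL^2_x$, and $\|\p u_k(0)\|_{L^2}\to1$. But $\|\p u_k(T)\|_{L^2}^2\gtrsim e^{T/2}$ for large $k$. Since $T$ is arbitrary, \eqref{eq:iled} fails.
\end{proof}

\appendix
\section{Quoted Results}\label{s:app}

Apart from textbook facts about wave and elliptic equations, the proofs use four published results.

\begin{proposition}[Commutators, \cite{CM78}]\label{a:commutator}
Let $Q$ have symbol in $S^1_{1,0}(\R^n)$, and let $f$ be bounded and Lipschitz. Then $\|[Q,f]\|_{L^2\to L^2}\leq C\|f\|_{W^{1,\infty}}$, where $C$ depends on finitely many seminorms of the symbol.
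\end{proposition}

\begin{proposition}[Defect measures, \cite{Ger91,Tar90}]\label{a:measure}
Let $\Oc\subset\R^4$ be open, and let $u_k\rightharpoonup0$ in $H^1(\Oc)$. Along a subsequence, there is a non-negative Radon measure $\mu$ on $S^*\Oc$ such that $\langle Qu_k,u_k\rangle\to\int q\,d\mu$ for every classical operator $Q$ of order $2$, with principal symbol $q$, whose kernel is compactly supported in $\Oc\times\Oc$.
\end{proposition}

\begin{proposition}[Gaussian beams, \cite{Ral82}; see also \cite{Sbi15}]\label{a:beam}
Let $g\in\G$ be smooth, $x(\cdot)$ a ray, $I=[t_0,t_1]$, and $\delta>0$. There are smooth functions $v_k$ on $I\times\R^3$, supported in $\{|x-x(t)|<\delta\}$, such that $\|\p v_k(t_0)\|_{L^2}=1$ and $\|\Box_gv_k\|_{L^2_tL^2_x}+\|v_k\|_{L^\infty_tL^2_x}\to0$.
\end{proposition}

\begin{proposition}[{No nonzero resonances, \cite[Theorem 2.6]{MST20}, after \cite{KT06}}]\label{a:rellich}
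Let $g\in\G$ be stationary and $\tau\in\R\setminus\{0\}$. Suppose that $P_\tau w=0$, that $\sup_{\rho\geq1}\mf_{\rho,\tau}(w)<\infty$, and that $2^{-j/2}\|(\p_r+i\tau)w\|_{L^2(A_j)}\to0$. Then $w=0$.
\end{proposition}

The last result needs no non-trapping assumption. Both of its conditions at infinity hold when $\mf_{\rho,\tau}(w)\to0$, which is the case used in Lemma \ref{l:unique}; see also \cite[Remark 2.7]{MST20}.

\end{document}
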